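\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cech}{\v{C}ech }
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{im}

\title{Optimal Approximation of $k$-Distance Persistent Homology\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^D$ and an integer $k$, we ask how costly it is to approximate the persistent homology of the \Cech filtration for the $k$-distance, in all degrees, up to a factor of $1+\e$. Let $M=2+n/(k+1/\e)$. We show that the answer is $M^{\Theta(1/\e)}$. Every input has an approximating filtration with $M^{O(1/\e)}$ cells, and an approximate barcode can be computed in randomized time $nD\cdot M^{O(1/\e)}$. Conversely, for small $\e$ and all $M$ above an absolute constant, there are inputs for which every approximate barcode has $M^{\Omega(1/\e)}$ bars. For fixed $\e$, the algorithm runs in polynomial time for every $k$, and in linear time when $k$ is proportional to $n$. For the ordinary \Cech filtration, the worst-case size is $(\e n)^{\Theta(1/\e)}$.

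We also show that the filtration is approximated by that of a weighted point set in dimension $O(\e^{-1}\log M)$. This is below the Johnson-Lindenstrauss bound by a factor of at least $1/\e$, and is optimal. The upper bounds extend to power distances and to the distance to a measure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Persistent homology describes the shape of a point cloud by following the sublevel sets of a distance function as they grow. The usual distance to the nearest data point is easily corrupted, since a few outliers can change the barcode completely. The \emph{distance to a measure} of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM} repairs this. For a set $P$ of $n$ points it becomes the \emph{$k$-distance}, the root mean square distance to the $k$ nearest points of $P$.

The price of this robustness is computational. A sublevel set of the $k$-distance is a union of $\binom nk$ balls, and in statistical applications $k$ is typically a fixed fraction of $n$. Moreover, the methods that reduce the size of a filtration generally depend exponentially on the dimension. This paper is about the cost of the problem when nothing is assumed about $k$, the dimension, or the geometry of the data.

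\vspace{2mm}
\noindent{\bf Dimension Reduction and Persistent Homology.}
The Johnson-Lindenstrauss (JL) Lemma~\cite{JL} maps $n$ points into dimension $O(\e^{-2}\log n)$ while keeping their distances within a factor $1\pm\e$. Sheehy~\cite{Sheehy14} proved that such a map approximately preserves the persistent homology of the \Cech filtration, and Lotz~\cite{Lotz} extended this to sets of bounded Gaussian width. Arya, Boissonnat, Dutta and Lotz~\cite{ABDL} proved the corresponding result for the $k$-distance, answering a question of Sheehy. These theorems remove the dependence on the ambient dimension. They leave the number of balls unchanged, however, and so do not themselves give an efficient algorithm.

\vspace{2mm}
\noindent{\bf Approximations of the $k$-Distance.}
Guibas, M\'erigot and Morozov~\cite{GMM} and Buchet, Chazal, Oudot and Sheehy~\cite{BCOS} replace the $\binom nk$ balls by $n$ balls, at the cost of a constant factor bounded away from $1$. Br\'echeteau and Levrard~\cite{BL} use fewer balls, with guarantees that depend on the underlying measure. M\'erigot~\cite{Merigot} proved lower bounds on the number of balls needed to approximate the function itself in high dimension. For the related multicover filtrations, there are $(1+\e)$-approximations of linear size in fixed dimension~\cite{BDK,Alonso}, and additive approximations under bounds on the doubling dimension and the diameter~\cite{KM}.

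\vspace{2mm}
\noindent{\bf Approximations of the \Cech Filtration.}
Even for $k=1$, the cost of a $(1+\e)$-approximation in high dimension has not been known. In fixed dimension linear size suffices~\cite{Sheehy13,KS}; see also~\cite{EKK}. In arbitrary dimension, Kerber and Sharathkumar~\cite{KS} gave an approximation that is determined by its $O(1/\e)$-skeleton, but it may still have exponentially many simplices. Choudhary, Kerber and Raghvendra obtained polynomial size with a polylogarithmic approximation factor~\cite{CKR1}, and a $(1+\e)$-approximation by digitizing the union of balls~\cite{CKR2}. If one digitizes after a JL projection, and counts cubes instead of simplices, one arrives at $n^{O(\e^{-2}\log(1/\e))}$ cubes per scale. In the other direction, there is a lower bound of $n^{\Omega(\log\log n)}$ when $\e<1/\log^{1+\gamma}n$~\cite{CKR1}, and the vertices of a regular simplex give $n^{\Omega(1/\sqrt\e)}$ for $n\ge1/\e$. For the Vietoris-Rips filtration of a general metric space, McCabe~\cite{McCabe} recently showed that any factor below $\sqrt2$ requires exponential size.

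\paragraph*{Our Contribution}
We determine the cost of the problem, up to a constant factor in the exponent, as a function of $n$, $k$ and $\e$ together. Throughout the paper,
\[
M:=2+\frac{n}{k+1/\e},
\]
and all implied constants are absolute. Thus $M\le 2+\min(n/k,\e n)$.
\begin{enumerate}
\item[(i)] The $k$-distance filtration is $(1+\e)$-approximated by the \Cech filtration of $M^{O(1/\e)}$ weighted points in dimension $O(\e^{-1}\log M)$ (Theorem~\ref{thm:dim}).
\item[(ii)] It is $(1+\e)$-approximated by a filtered complex with $M^{O(1/\e)}$ cells, counted over all scales and all degrees (Theorem~\ref{thm:size}). An approximate barcode can be computed in time $nD\cdot M^{O(1/\e)}$ (Theorem~\ref{thm:alg}).
\item[(iii)] The dimension in (i) and the exponent in (ii) are optimal whenever $\e$ is below an absolute constant and $M$ is above an absolute constant (Theorem~\ref{thm:lower}).
\end{enumerate}

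The upper bounds rest on one observation. The filtration can be modelled by the variance of probability vectors on $P$, and mixing vectors whose barycenters are at distance $\delta$ raises the variance by only $O(\delta^2)$. At scale $r$ it is therefore enough to know the barycenters up to an error of $\sqrt\e\,r$, and a small net of barycenters achieves this at all scales at once. Distorting this net by a \emph{constant} factor then changes the topology by only a factor $1+O(\e)$. The lower bound uses almost Euclidean sections of $\ell_1$ to enclose exponentially many voids with few points.

\paragraph*{Extensions}
The upper bounds also hold for power distances, including the approximate $k$-distance of~\cite{BCOS}. As the size and dimension bounds depend only on $n/k$, they also pass to the distance to a general probability measure.

\paragraph*{Run-time and Efficiency}
We count arithmetic operations, square roots, logarithms and rounding of reals at unit cost, and likewise the operations of the coefficient field. The bounds do not depend on the spread of $P$. We have not optimized the constants in the exponents, and we do not claim that the algorithm is practical as it stands.

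\begin{remark}
Result (i) does not conflict with the optimality of the JL Lemma~\cite{LN}. We project barycenters instead of the points of $P$, we keep the weights computed in $\R^D$, and we preserve distances only up to a constant factor.
\end{remark}

\paragraph*{Outline}
Section~\ref{sec:prelim} collects definitions and background. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:ext} gives the extensions, and Section~\ref{sec:concl} lists some open questions. One optimization lemma is proved in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

For points $x_1,\dots,x_m$ and a probability vector $t$, write $\bar x_t=\sum_jt_jx_j$ and $\Var_t(x)=\sum_jt_j\|x_j-\bar x_t\|^2$. Let $z$ be a point, $u$ another probability vector, and $\tau\in[0,1]$. Expanding the squares gives
\begin{align}
\sum_jt_j\|z-x_j\|^2&=\|z-\bar x_t\|^2+\Var_t(x),\label{eq:v1}\\
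\sum_{i,j}t_iu_j\|x_i-x_j\|^2&=\Var_t(x)+\sum_ju_j\|x_j-\bar x_t\|^2
=\Var_t(x)+\Var_u(x)+\|\bar x_t-\bar x_u\|^2,\label{eq:v2}\\
\Var_{(1-\tau)t+\tau u}(x)&=(1-\tau)\Var_t(x)+\tau\Var_u(x)+\tau(1-\tau)\|\bar x_t-\bar x_u\|^2.\label{eq:v3}
\end{align}

\subsection{The Johnson-Lindenstrauss Lemma and Euclidean Sections}

We need the JL Lemma only for a fixed distortion.

\begin{lemma}[JL Lemma~\cite{JL}]\label{l:jl}
Let $b_1,\dots,b_m\in\R^D$. For some $d=O(\log 2m)$, a suitably scaled $d\times D$ Gaussian matrix maps them, with probability at least $9/10$, to points $y_1,\dots,y_m\in\R^d$ such that
\begin{equation}\label{eq:jl}
2\|b_i-b_j\|^2\le\|y_i-y_j\|^2\le3\|b_i-b_j\|^2\qquad\text{for all }i,j.
\end{equation}
\end{lemma}

By~\eqref{eq:v2} with $u=t$, the inequalities~\eqref{eq:jl} imply that, for every probability vector $t$,
\begin{equation}\label{eq:jlvar}
2\Var_t(b)\le\Var_t(y)\le3\Var_t(b).
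\end{equation}
For the lower bound we use the following sharp form of a theorem of Kashin.

\begin{theorem}[Garnaev and Gluskin~\cite{GG}; see {\cite[Chapter 10]{FR}}]\label{thm:gg}
There is an absolute constant $c_0>0$ such that, for all integers $1\le\mu<N$, some subspace $E\subset\R^N$ of codimension $\mu$ satisfies
\[
\|v\|_1\ge c_0\sqrt{\mu/\ln(eN/\mu)}\;\|v\|\qquad\text{for all }v\in E.
\]
\end{theorem}

\subsection{$k$-Distance}

Let $P$ consist of the points $p_1,\dots,p_n\in\R^D$, with repetitions allowed, and let $1\le k\le n$.

\begin{definition}[$k$-distance]
The \emph{$k$-distance} $d_{P,k}(x)$ is the square root of the mean of the $k$ smallest of the numbers $\|x-p_i\|^2$.
\end{definition}

Consider the polytope
\[
\Lambda=\Big\{\lambda\in\R^n:\ 0\le\lambda_i\le1/k,\ \sum_i\lambda_i=1\Big\},
\]
whose vertices are the uniform vectors on $k$ indices. Each $\lambda\in\Lambda$ has a \emph{barycenter} $b(\lambda)=\bar p_\lambda$ and a \emph{variance} $V(\lambda)=\Var_\lambda(p)$. Put
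\[
Q(x,\lambda)=\sum_i\lambda_i\|x-p_i\|^2=\|x-b(\lambda)\|^2+V(\lambda).
\]
Then $Q$ is linear in $\lambda$, and $d_{P,k}^2(x)=\min_{\lambda\in\Lambda}Q(x,\lambda)$.

Given $\lambda^1,\dots,\lambda^m\in\Lambda$ with barycenters $b_j$ and variances $v_j$, and a probability vector $t$, we write $\lambda_t=\sum_jt_j\lambda^j\in\Lambda$. Its barycenter is $\bar b_t$, and evaluating $Q(\bar b_t,\lambda_t)$ gives
\begin{equation}\label{eq:mix}
V(\lambda_t)=\sum_jt_jv_j+\Var_t(b).
\end{equation}

\subsection{Persistent Homology}

\noindent{\bf Filtrations and Interleavings.}
A \emph{filtration} is an increasing family of spaces $(X_r)_{r>0}$. Two filtrations $X$ and $Y$ are \emph{$c$-interleaved} if there are continuous maps $X_r\to Y_{cr}$ and $Y_r\to X_{cr}$ that commute with the inclusions up to homotopy, and whose two composites are homotopic to the inclusions. Under composition, the factors multiply.

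Taking homology $H$ over a field gives $c$-interleaved persistence modules. For pointwise finite-dimensional modules, this means that the barcodes are at bottleneck distance at most $\log c$ on a logarithmic scale~\cite{CSGO}. We then call either barcode a \emph{$c$-approximation} of the other.

The \emph{$k$-distance filtration} is
\[
F_r=\{x\in\R^D:d_{P,k}(x)<r\}.
\]
It is a union of $\binom nk$ balls whose nerve is the \Cech filtration for the $k$-distance. The two have the same persistent homology by the Persistent Nerve Lemma~\cite{CO}. Likewise, weighted points $(y_j,-v_j)$ in $\R^d$, with $v_j\ge 0$, define the filtration
\begin{equation}\label{eq:W}
W_r=\Big\{z\in\R^d:\ \min_j\big(\|z-y_j\|^2+v_j\big)<r^2\Big\},
\end{equation}
whose nerve is their weighted \Cech filtration. Using open sets affects only whether bars contain their endpoints.

\vspace{2mm}
\noindent{\bf The Variance Filtration.}
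Our maps will come from the following standard selection principle.

\begin{lemma}\label{l:select}
Let $X$ be a metric space. To each $x\in X$ assign a nonempty convex set $Y(x)\subset\R^m$, in such a way that $\{x:y\in Y(x)\}$ is open for every $y$. Then there is a continuous map $\sigma$ with $\sigma(x)\in Y(x)$ for all $x$. Any two such \emph{selections} are homotopic through selections.
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $(\chi_y)$ subordinate to these open sets, and let $\sigma=\sum_y\chi_y\,y$. For the second statement use the linear homotopy.
\end{proof}

Let $\Lambda_r=\{\lambda\in\Lambda:V(\lambda)<r^2\}$. The next lemma is a form of the duality between radii and variances used in~\cite{Lotz,ABDL}. For $k=1$, the space $\Lambda_r$ is the $2$-\Cech metric thickening of~\cite{AMMW}.

\begin{lemma}\label{l:dual}
The filtrations $(F_r)$ and $(\Lambda_r)$ are $1$-interleaved.
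\end{lemma}

\begin{proof}
The map $b$ sends $\Lambda_r$ to $F_r$. For $x\in F_r$, select $\sigma(x)$ from $\{\lambda\in\Lambda:Q(x,\lambda)<r^2\}$. As $V\le Q$, this defines a map $F_r\to\Lambda_r$. It is unique up to homotopy, and hence compatible with the inclusions. On the segment from $x$ to $b(\sigma(x))$ we have $Q(\cdot,\sigma(x))<r^2$, so this segment lies in $F_r$. On the segment from $\lambda$ to $\sigma(b(\lambda))$ we have $Q(b(\lambda),\cdot)<r^2$, so this segment lies in $\Lambda_r$.
\end{proof}

\section{Nets of barycenters preserve $k$-distance \Cech filtrations}
\label{sec:upper}

In this section $\e\in(0,1]$ and $\eta=\e/100$. Since $M\ge2$, any factor polynomial in $1/\e$ is absorbed by $M^{O(1/\e)}$.

\subsection{A Net for All Scales}

\begin{definition}
A finite set $N\subset\Lambda$ is an \emph{$\eta$-net} if for every $\lambda\in\Lambda$ there is $\lambda'\in N$ with
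\[
V(\lambda')\le(1+\eta)V(\lambda)\qquad\text{and}\qquad\|b(\lambda')-b(\lambda)\|^2\le\eta V(\lambda).
\]
\end{definition}

We first find points close to all the barycenters. The fact that the mean of a few samples is close to a given barycenter is due to Maurey~\cite{Pisier}, and to Inaba, Katoh and Imai~\cite{IKI} in the context of clustering. We combine it with a packing argument, so that one small set serves for all $\lambda$.

\begin{lemma}\label{l:cand}
Let $\theta=\eta/11$. In time $D\cdot M^{O(1/\e)}$ one can compute a set of $M^{O(1/\e)}$ points which, with probability at least $9/10$, contains for every $\lambda\in\Lambda$ a point $q$ with $\|q-b(\lambda)\|^2\le\theta V(\lambda)$.
\end{lemma}

\begin{proof}
Let $s=\lceil18/\theta\rceil$. The \emph{mean} of a tuple in $\{1,\dots,n\}^s$ is the average of the corresponding points of $P$. If the entries are drawn independently from $\lambda$, the mean $q$ satisfies $\mathbb E\|q-b(\lambda)\|^2=V(\lambda)/s$.

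If $k\le1/\e$, we output all the means. There are at most $\binom{n+s-1}{s}\le(e(1+n/s))^s$ of them, and $n/s\le\e n\le2M$.

Now suppose $k>1/\e$, so that $n/k\le2M$. Let $\rho_\lambda=\sqrt{2V(\lambda)/s}$, and let $S_\lambda$ be the set of tuples whose mean is within $\rho_\lambda$ of $b(\lambda)$. By Markov's inequality, $S_\lambda$ has probability at least $1/2$ when sampling from $\lambda$. A single tuple has probability at most $k^{-s}$. Hence $S_\lambda$ contains at least a fraction $\pi=\frac12(k/n)^s$ of all tuples.

There are finitely many distinct sets $S_\lambda$. Order them by the diameter of their sets of means, smallest first, and keep each one that is disjoint from all those kept before it. At most $1/\pi$ sets are kept. Every $S_\lambda$ meets a kept set $S$ whose diameter is no larger than its own, and so is at most $2\rho_\lambda$. The mean of any tuple in $S$ is then within $3\rho_\lambda\le\sqrt{\theta V(\lambda)}$ of $b(\lambda)$.

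We output the means of $\lceil\pi^{-1}\ln(10/\pi)\rceil=M^{O(1/\e)}$ uniformly random tuples. With probability at least $9/10$, these tuples hit every kept set.
\end{proof}

Given a point $q$, a minimizer of $V$ over the compact set $\{\lambda:\|q-b(\lambda)\|^2\le\theta V(\lambda)\}$ represents that whole set in the sense required of a net. The following algorithmic version of this remark is proved in the Appendix.

\begin{lemma}\label{l:fw}
Let $0<\theta\le1/10$ and $q\in\R^D$. In time $nD\cdot\theta^{-O(1)}$ one can compute $\theta^{-O(1)}$ elements of $\Lambda$ with the following property. If $\lambda\in\Lambda$ and $\|q-b(\lambda)\|^2\le\theta V(\lambda)$, then one of these elements, $\lambda'$, satisfies $V(\lambda')\le(1+11\theta)V(\lambda)$ and $\|b(\lambda')-b(\lambda)\|^2\le11\theta V(\lambda)$.
\end{lemma}

Applying Lemma~\ref{l:fw} to each point from Lemma~\ref{l:cand} gives an $\eta$-net $\{\lambda^1,\dots,\lambda^m\}$ with $m=M^{O(1/\e)}$. For the rest of the section we fix this net, its barycenters $b_j$ and its variances $v_j$. We also fix points $y_j\in\R^d$ satisfying~\eqref{eq:jl}, where
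\[
d=O(\log2m)=O(\e^{-1}\log M).
\]
All of this takes time $nD\cdot M^{O(1/\e)}$, and succeeds with probability at least $4/5$.

\subsection{Dimensionality Reduction}

Let $(W_r)$ be the filtration~\eqref{eq:W} of the weighted points $(y_j,-v_j)$, and let $c=\sqrt{1+4\eta}$. Our first theorem shows that the constant distortion in~\eqref{eq:jl} has almost no effect on the topology.

\begin{theorem}[Dimension]\label{thm:dim}
The filtrations $(F_r)$ and $(W_r)$ are $c$-interleaved. Thus the $k$-distance filtration of $P$ is $(1+\e)$-interleaved with the filtration of $M^{O(1/\e)}$ weighted points in dimension $O(\e^{-1}\log M)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemma~\ref{l:dual}, it suffices to compare $W_r$ with $\Lambda_r$. For a probability vector $t$ on the net, put $E(t)=\sum_jt_jv_j+\Var_t(y)$. By~\eqref{eq:v1}, \eqref{eq:jlvar} and~\eqref{eq:mix},
\begin{equation}\label{eq:E}
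\sum_jt_j\big(\|z-y_j\|^2+v_j\big)=\|z-\bar y_t\|^2+E(t),\qquad E(t)\ge V(\lambda_t)+\Var_t(b).
\end{equation}
In particular, $z\in W_r$ if and only if $\|z-\bar y_t\|^2+E(t)<r^2$ for some $t$. Call such a $t$ \emph{admissible} for $(z,r)$.

\emph{The maps.} Select an admissible $t=t(z)$ by Lemma~\ref{l:select}, and define
\[
\psi_r:W_r\to\Lambda_r,\qquad\psi_r(z)=\lambda_{t(z)}.
\]
For $\lambda\in\Lambda_r$, the set
\[
J_r(\lambda)=\big\{j:\ v_j<V(\lambda)+\eta r^2,\ \|b_j-b(\lambda)\|^2<\eta r^2\big\}
\]
is nonempty by the net property. Every probability vector $u$ supported on it satisfies
\begin{equation}\label{eq:u}
\Var_u(y)\le3\Var_u(b)<3\eta r^2,\qquad E(u)<V(\lambda)+4\eta r^2<c^2r^2.
\end{equation}
Select such a $u=u(\lambda)$, and define
\[
\varphi_r:\Lambda_r\to W_{cr},\qquad\varphi_r(\lambda)=\bar y_{u(\lambda)}.
\]
Both maps are unique up to homotopy, and a selection at one scale is also a selection at every larger scale. So both families commute with the inclusions up to homotopy.

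\emph{The composite on $\Lambda_r$.} By~\eqref{eq:u}, the vector $u=u(\lambda)$ is admissible for $(\varphi_r(\lambda),cr)$. Therefore $\psi_{cr}\varphi_r$ is homotopic in $\Lambda_{cr}$ to the map $\lambda\mapsto\lambda_u$. We have $Q(b(\lambda),\lambda)=V(\lambda)$ and
\[
Q(b(\lambda),\lambda_u)=\sum_ju_j\big(\|b_j-b(\lambda)\|^2+v_j\big)<V(\lambda)+2\eta r^2.
\]
As $Q$ is linear in its second argument and $V\le Q$, the segment from $\lambda_u$ to $\lambda$ lies in $\Lambda_{cr}$.

\emph{The composite on $W_r$.} Let $t=t(z)$, $\lambda=\lambda_t$ and $u=u(\lambda)$, so that $\varphi_r\psi_r(z)=\bar y_u$. The segment from $z$ to $\bar y_t$ lies in $W_r$, because $t$ stays admissible along it. Recall that $b(\lambda)=\bar b_t$. Apply~\eqref{eq:v2} first to the $y_j$ and then to the $b_j$, using~\eqref{eq:jl} and~\eqref{eq:jlvar}. This gives
\begin{align}
\|\bar y_t-\bar y_u\|^2
&\le3\sum_{i,j}t_iu_j\|b_i-b_j\|^2-2\Var_t(b)\notag\\
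&=\Var_t(b)+3\sum_ju_j\|b_j-b(\lambda)\|^2
\;<\;\Var_t(b)+3\eta r^2.\label{eq:close}
\end{align}
By~\eqref{eq:E} and~\eqref{eq:u}, we also have $E(u)<E(t)-\Var_t(b)+4\eta r^2$. For $\tau\in[0,1]$, identity~\eqref{eq:v3} now yields
\begin{align*}
E\big((1-\tau)t+\tau u\big)
&=(1-\tau)E(t)+\tau E(u)+\tau(1-\tau)\|\bar y_t-\bar y_u\|^2\\
&\le E(t)-\tau^2\Var_t(b)+(7\tau-3\tau^2)\eta r^2\\
&\le E(t)+4\eta r^2\;<\;c^2r^2.
\end{align*}
Hence the segment from $\bar y_t$ to $\bar y_u$ lies in $W_{cr}$. The two segments together give a homotopy from the inclusion to $\varphi_r\psi_r$.
\end{proof}

\subsection{Size and Computation}

The nerve of $W_r$ is still too large. We digitize, following~\cite{CKR2}, but only a small neighbourhood of the centers $y_j$, and only to constant relative accuracy. Let $\delta=\sqrt\eta$ and
\[
O_r(a)=\bigcup_{j:\,v_j<r^2}B(y_j,a\delta r),
\]
where the balls are open. Let $h_r$ be the largest integer power of two that is at most $\delta r/\sqrt d$. Define $X_r(a)$ as the union of the closed cubes of the grid $h_r\Z^d$ that meet $O_r(a)$. The grids are nested, so $X_r(a)$ increases with $r$ and with $a$. The cubes have diameter at most $\delta r$, so
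\begin{equation}\label{eq:sandwich}
O_r(a)\subset X_r(a)\subset O_r(a+1)\subset W_{c_ar},\qquad\text{where }c_a=\sqrt{1+(a+1)^2\eta}.
\end{equation}
We use only $a=2$ and $a=9$.

The unit ball of $\R^d$ has volume at most $(2\pi e/d)^{d/2}$, and $h_r>\delta r/(2\sqrt d)$. Comparing volumes, each ball of $O_r(a)$ meets $2^{O(d)}$ cubes. These can be listed by a search through adjacent cubes, and each has $3^d$ faces. Therefore $X_r(a)$ is a cubical complex with $m2^{O(d)}=M^{O(1/\e)}$ cells.

The complex $X_r(2)$ may have spurious holes. As in~\cite{CO}, we remove them by passing to the image in a slightly larger complex.

\begin{lemma}\label{l:image}
The map $\varphi_r$ takes its values in $X_{cr}(2)$. Moreover, the persistence module
\[
A_r=\im\big(H(X_r(2))\to H(X_r(9))\big)
\]
is $c_9$-interleaved with $H(\Lambda_r)$.
\end{lemma}

\begin{proof}
Let $u$ be supported on $J_r(\lambda)$. By~\eqref{eq:u}, some $j$ in its support has $\|\bar y_u-y_j\|<2\delta r$, and this $j$ has $v_j<c^2r^2$. So $\bar y_u\in O_{cr}(2)$. Thus $\varphi_r$, and also the homotopies between different choices of it, take values in $X_{cr}(2)$. We obtain maps $H(\Lambda_r)\to A_{cr}$ that commute with the structure maps. In the other direction, \eqref{eq:sandwich} and $\psi$ give maps
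\[
A_r\subset H(X_r(9))\to H(W_{c_9r})\to H(\Lambda_{c_9r}).
\]
The composite on $H(\Lambda_r)$ is the structure map, by the proof of Theorem~\ref{thm:dim}.

Every class of $A_r$ comes from $X_r(2)\subset W_{c_2r}$. For the other composite, it therefore suffices to show that the restriction of $\varphi_{c_2r}\psi_{c_2r}$ to $X_r(2)$ is homotopic to the inclusion within $X_{cc_2r}(9)$.

For $z\in X_r(2)\subset O_r(3)$, select $t=t(z)$ supported on the set
\[
\{j:\ v_j<r^2,\ \|z-y_j\|<3\delta r\}.
\]
This $t$ is admissible for $(z,c_2r)$, so up to homotopy we may use it to define $\psi_{c_2r}$ on $X_r(2)$. It satisfies $\|z-\bar y_t\|<3\delta r$ and $\Var_t(b)\le\frac12\Var_t(y)<\frac92\eta r^2$. With $u=u(\lambda_t)$, inequality~\eqref{eq:close} at scale $c_2r$ gives
\[
\|\bar y_t-\bar y_u\|^2<\tfrac92\eta r^2+3c_2^2\eta r^2\le9\eta r^2 .
\]
So $\|z-\bar y_u\|<6\delta r$. The segment from $z$ to $\bar y_u$ lies in $O_r(9)$, and gives the required homotopy.
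\end{proof}

To avoid a dependence on the spread, we show that few scales matter. Let $\W$ be the union of the intervals $[x/4,4x]$, where $x$ ranges over the positive numbers among the $\sqrt{v_j}$ and the $\|y_i-y_j\|$. There are at most $m^2$ such intervals.

\begin{lemma}\label{l:gaps}
If $r\notin\W$, then $W_r$ has at most $m$ components, and each is contractible. If $[r,r']$ is disjoint from $\W$, then the inclusion $W_r\subset W_{r'}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Each of the numbers $\sqrt{v_j}$ and $\|y_i-y_j\|$ is either below $r/4$ or above $4r$. The nonempty balls of $W_r$ are thus those with $\sqrt{v_j}<r/4$, and their radii lie in $(r/4,r]$. Among them, $\|y_i-y_j\|<r/4$ is an equivalence relation. The balls of one class have a common point, so their union is star-shaped. Balls from different classes are disjoint. Finally, the classes do not change on an interval disjoint from $\W$.
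\end{proof}

\begin{theorem}[Size]\label{thm:size}
The $k$-distance filtration of $P$ is $(1+\e)$-interleaved with a filtration of a CW complex $\K$ by subcomplexes, where $\K$ has $M^{O(1/\e)}$ cells and dimension $O(\e^{-1}\log M)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\kappa=cc_2$. By the proof of Theorem~\ref{thm:dim}, Lemma~\ref{l:image} and~\eqref{eq:sandwich}, the inclusion $W_r\subset W_{\kappa r}$ is homotopic to
\begin{equation}\label{eq:factor}
W_r\xrightarrow{\ \varphi_r\psi_r\ }X_{cr}(2)\subset W_{\kappa r}.
\end{equation}
Cut $(0,\infty)$ at the endpoints of all the intervals $[\kappa^i,\kappa^{i+1}]$, $i\in\Z$, that meet $\W$. This produces $O(m^2/\eta)$ intervals $I_l$, with endpoints $r_l<r_{l+1}$; each contains its left endpoint if that is positive. Call $I_l$ \emph{short} if it is one of the intervals just used, and \emph{quiet} otherwise. The closure of a quiet interval is disjoint from $\W$.

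If $I_l$ is short, let $Z_l=X_{cr_l}(2)$. If $I_l$ is quiet, let $Z_l$ be the finite set of components of $W_r$. By Lemma~\ref{l:gaps}, this set is homotopy equivalent to $W_r$ throughout the closure of $I_l$, compatibly with the inclusions. Together with~\eqref{eq:factor}, we obtain a chain of maps
\[
Z_0\to W_{r_1}\to Z_1\to W_{r_2}\to Z_2\to\cdots
\]
in which each $W_{r_l}\to W_{r_{l+1}}$ is homotopic to the inclusion.

Replace each composite $Z_l\to Z_{l+1}$ by a homotopic cellular map, and let $\K$ be the mapping telescope. It has dimension at most $d+1$, and at most twice as many cells as all the $Z_l$ together. For $r\in I_l$, let $\K_r$ be the part of the telescope up to $Z_l$. It deformation retracts onto $Z_l$.

If $I_l$ is quiet, then $\K_r\simeq W_r$. If $I_l$ is short, then $r<r_{l+1}\le\kappa r$, and we have maps
\[
\K_r\simeq Z_l\to W_{r_{l+1}}\subset W_{\kappa r},\qquad
W_r\subset W_{r_{l+1}}\to Z_{l+1}\subset\K_{\kappa r}.
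\]
Up to homotopy, all these maps and all the inclusions follow the chain above, so they form a $\kappa$-interleaving. Since $c\kappa\le1+\e$, the result follows from Theorem~\ref{thm:dim}.
\end{proof}

\begin{theorem}[Computation]\label{thm:alg}
Over any fixed field, a $(1+\e)$-approximation of the barcode of the $k$-distance filtration, in all degrees, can be computed in time $nD\cdot M^{O(1/\e)}$, with probability of success at least $4/5$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We compute the weighted points $(y_j,-v_j)$ and then approximate the barcode of $(W_r)$. In degree $0$, this barcode is found exactly from the vertices and edges of the weighted \Cech filtration, in time polynomial in $m$.

In positive degrees, $H(W_r)$ vanishes outside $\W$ by Lemma~\ref{l:gaps}. It is therefore the direct sum of its restrictions to the connected components of $\W$. Let $\tilde A_r=A_{r'}$, where $r'$ is the largest integer power of $1+\eta$ that is at most $r$. By Lemma~\ref{l:image} and the proof of Theorem~\ref{thm:dim}, the modules $\tilde A$ and $H(W)$ are $cc_9(1+\eta)$-interleaved. An interleaving of two modules induces an interleaving of their restrictions to any interval, extended by zero. So in positive degrees we output the barcodes of the restrictions of $\tilde A$ to the components of $\W$.

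These restrictions involve $O(m^2/\eta)$ scales in total. At each scale we build the cubical complexes $X_r(2)\subset X_r(9)$. Between consecutive scales, the side of the grid is unchanged or doubles. After subdividing the coarser complexes, which multiplies their size by $2^{O(d)}$, all the maps are inclusions of cubical complexes. The spaces $A_r$, the maps between them, and the barcode are then found by Gaussian elimination in time $M^{O(1/\e)}$. By Theorem~\ref{thm:dim}, the total approximation factor is at most $c^2c_9(1+\eta)\le1+\e$.
\end{proof}

Applying Theorem~\ref{thm:size} with $\e/3$ in place of $\e$ gives a statement about the exact barcode.

\begin{corollary}
The barcode of the $k$-distance filtration has $M^{O(1/\e)}$ bars whose ratio of death to birth exceeds $1+\e$. All of them lie in degrees $O(\e^{-1}\log M)$.
\end{corollary}

\begin{remark}
If approximation is required only of the barcode, as in~\cite{CKR1,CKR2}, then the filtration in Theorem~\ref{thm:size} can be taken to be simplicial. Indeed, each bar of $\K$ can be realized by the boundary of a simplex that is filled in later, at the cost of $2^{O(d)}$ simplices.
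\end{remark}

\section{The size and dimension bounds are optimal}
\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $\e_0,C_0>0$ with the following property. Let $\e\le\e_0$ and $n\ge C_0(k+1/\e)$. Then there are $n$ distinct points in $\R^D$, with $D=\Theta(\e^{-1}\log M)$, and a scale $r$ such that, over any field,
\[
\operatorname{rank}\big(H_{D-1}(F_r)\to H_{D-1}(F_{(1+\e)^2r})\big)\ge2^{D/3}=M^{\Omega(1/\e)}.
\]
Consequently:
\begin{enumerate}
\item[(i)] every $(1+\e)$-approximation of the barcode has $M^{\Omega(1/\e)}$ bars, and every filtered complex with such a barcode has $M^{\Omega(1/\e)}$ cells;
\item[(ii)] every weighted point set with such a barcode lies in dimension $\Omega(\e^{-1}\log M)$.
\end{enumerate}
\end{theorem}

The construction is modelled on linear programming decoding~\cite{FMSSW}. We first find a polytope with few facets that contains exponentially many vertices of the cube, such that the norm drops substantially as one moves away from any of them inside the polytope. We then turn the facets into points, so that each of these vertices becomes the center of a void. A \emph{box} below is a product of closed intervals.

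\begin{lemma}\label{l:code}
There is an absolute integer constant $K\ge5$ such that, for every positive multiple $D$ of $K$, there are a matrix $\Phi$ with $D$ columns, at most $2D$ rows and operator norm at most $\sqrt2$, a box $B$, and a set $\Omega\subset\{\pm1\}^D$, with the following properties.
\begin{enumerate}
\item[(a)] $|\Omega|\ge2^{D/3}$, and distinct points of $\Omega$ are more than $\sqrt D/K$ apart.
\item[(b)] Every $\omega\in\Omega$ satisfies $\omega_1=1$ and $\Phi\omega\in B$.
\item[(c)] If $\omega\in\Omega$ and $\|y-\omega\|=\sqrt D/K$, then
\[
\|y\|^2\le D-\frac{D}{2K^2}+4K\Delta(y),
\]
where $\Delta(y)$ is the $\ell_1$-distance from $\Phi y$ to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=D/K$. If $K$ is large enough, Theorem~\ref{thm:gg} gives a subspace $E\subset\R^D$ of codimension $\mu$, and a subspace $E'\subset\R^{2\mu}$ of dimension $\mu$, on both of which $\|v\|_1\ge(\sqrt D/K)\|v\|$. Let $G:\R^D\to\R^{2\mu}$ be the orthogonal projection onto $E^\perp$ followed by an isometry onto $E'$. Write $v=v'+v''$ with $v'\in E$ and $v''\in E^\perp$, so that $\|v''\|=\|Gv\|$. Then
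\begin{equation}\label{eq:robust}
\|v\|_1\ge\frac{\sqrt D}{K}\|v'\|-\sqrt D\|v''\|
\ge\frac{\sqrt D}{K}\|v\|-2\sqrt D\|Gv\|
\ge\frac{\sqrt D}{K}\|v\|-2K\|Gv\|_1.
\end{equation}

Let $\zeta=1/(16K^2)$. For $\omega\in\{\pm1\}^D$, round the coordinates of $G\omega/\zeta$ down to integers. The resulting vector has $\ell_1$-norm at most
\[
\sqrt{2\mu D}/\zeta+2\mu\le16K^3\cdot2\mu.
\]
For a positive integer $a$, the number of vectors in $\Z^N$ of $\ell_1$-norm at most $aN$ is at most $2^N\binom{aN+N}{N}\le(2e(a+1))^N$. So there are at most $(100K^3)^{2D/K}$ possible results, and this is at most $2^{D/4}$ for large $K$. Hence there is a box $B'$ of side $\zeta$ such that at least $2^{3D/4-1}\ge2^{D/2}$ sign vectors $\omega$ satisfy $\omega_1=1$ and $G\omega\in B'$.

A Hamming ball of radius $D/100$ has at most $2^{D/6}$ elements. We can therefore greedily choose $2^{D/3}$ or more of these sign vectors, at pairwise Hamming distance greater than $D/100$. Their Euclidean distances exceed $\sqrt D/5$. Let $\Omega$ be this set, let $\Phi y=(y,Gy)$, and let $B=[-1,1]^D\times B'$. Properties (a) and (b) hold.

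For (c), write $y=\omega+v$. Since $\omega_iv_i=\omega_iy_i-1$, we have
\[
\omega_iv_i=-|v_i|+2(\omega_iv_i)_+\le-|v_i|+2(|y_i|-1)_+.
\]
Using~\eqref{eq:robust} and $\|v\|=\sqrt D/K$, we get
\begin{align*}
\|y\|^2&\le D+\|v\|^2-2\|v\|_1+4\sum_i(|y_i|-1)_+\\
&\le D-\frac{D}{K^2}+4K\|Gv\|_1+4\sum_i(|y_i|-1)_+ .
\end{align*}
As $G\omega\in B'$, the norm $\|Gv\|_1$ is at most the $\ell_1$-distance from $Gy$ to $B'$, plus $2\mu\zeta$. Finally, $4K\cdot2\mu\zeta=D/(2K^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\e_0=1/(1000K^4)$ and $C_0=10^K$. Let $s=\lfloor\e_0/\e\rfloor$, and let $L$ be the largest multiple of $K$ with $10^L\le n/(k+1/\e)$. Then $L\ge K$, and $D:=sL=\Theta(\e^{-1}\log M)$. Let $\Phi$, $B$ and $\Omega$ be given by Lemma~\ref{l:code}.

\emph{The points.} Split the rows of $\Phi$ into $s$ groups, each with at most $2L$ rows. For the $j$th group, let $U_j$ consist of $\pm e_1$ and all the unit vectors $\Phi^{\top}\xi/\|\Phi^{\top}\xi\|$, where $\xi$ has entries in $\{0,\pm1\}$, is supported on the group, and satisfies $\Phi^\top\xi\ne0$. Then $|U_j|\le9^L+1\le10^L$.

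Let $T=5K\sqrt{sD}$. For a unit vector $u$, define
\[
h(u)=\max_{\omega\in\Omega}\langle u,\omega\rangle,\qquad
\rho(u)=h(u)+\sqrt{h(u)^2+T^2},\qquad p(u)=\rho(u)\,u.
\]
Since $|h(u)|\le\sqrt D$, we have $\rho(u)\ge T-\sqrt D\ge4K\sqrt{sD}=4Ks\sqrt L$. Since $\rho^2=T^2+2\rho h$, every $y\in\R^D$ satisfies
\begin{equation}\label{eq:pu}
\|y-p(u)\|^2=\|y\|^2+T^2-2\rho(u)\big(\langle u,y\rangle-h(u)\big).
\end{equation}
For each $j$ and each $u\in U_j$, put $\lceil k/s\rceil$ copies of $p(u)$ into $P$. This uses at most $10^L(k+s)\le n$ points. Add further copies until there are exactly $n$.

\emph{The $k$-distance is large on $\Omega$.} Let $R^2=D+T^2$. By~\eqref{eq:pu}, each $\omega\in\Omega$ is at distance at least $R$ from every point of $P$. So $d_{P,k}(\omega)\ge R$.

\emph{The $k$-distance is small around $\Omega$.} Let $\Sigma_\omega$ be the sphere of radius $\sqrt D/K$ about $\omega\in\Omega$, and let $y\in\Sigma_\omega$. Write $\Delta(y)=\sum_j\Delta_j$, where $\Delta_j$ is the contribution of the $j$th group of rows. We claim that some $u_j\in U_j$ satisfies
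\[
\langle u_j,y\rangle-h(u_j)\ge\frac{\Delta_j}{2\sqrt L}.
\]
If $\Delta_j=0$, one of $\pm e_1$ works, because the first coordinate is constant on $\Omega$. Otherwise, for each row $i$ of the group, let $\xi_i$ be $1$, $-1$ or $0$ according to whether $(\Phi y)_i$ lies above, below or inside the $i$th interval of $B$. Then $\langle\Phi^\top\xi,y-\omega'\rangle\ge\Delta_j$ for all $\omega'\in\Omega$, by property (b). In particular $\Phi^\top\xi\neq0$. As $\|\Phi^\top\xi\|\le2\sqrt L$, the claim follows.

The copies of $p(u_1),\dots,p(u_s)$ account for $s\lceil k/s\rceil\ge k$ points of $P$. Their mean squared distance to $y$ is therefore at least $d_{P,k}^2(y)$. By~\eqref{eq:pu} and property (c),
\[
d_{P,k}^2(y)\le\frac1s\sum_{j=1}^s\|y-p(u_j)\|^2\le\|y\|^2+T^2-4K\Delta(y)\le R^2-\frac{D}{2K^2}=:R_0^2.
\]

\emph{The rank.} Since $R^2\le26K^2sD$, we have
\[
\frac{R}{R_0}\ge1+\frac1{104K^4s}\ge1+9\e>(1+\e)^3.
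\]
Let $r=(1+\e)R_0$. Then $d_{P,k}<r$ on all the spheres $\Sigma_\omega$, and $d_{P,k}>(1+\e)^2r$ on $\Omega$. These inequalities survive a small perturbation that makes the points of $P$ distinct. We obtain inclusions
\[
\bigcup_{\omega\in\Omega}\Sigma_\omega\subset F_r\subset F_{(1+\e)^2r}\subset\R^D\setminus\Omega.
\]
By property (a), each $\Sigma_\omega$ encloses exactly one point of $\Omega$. The classes of these spheres thus form a basis of $H_{D-1}(\R^D\setminus\Omega)$, and the rank is at least $|\Omega|$.

The map in question factors through the space at scale $(1+\e)r$ of any $(1+\e)$-interleaved module (compare~\cite{McCabe}). That space has dimension at least $2^{D/3}$, which proves (i). An open subset of $\R^d$ has no homology in degree $d$ or above, which proves (ii).
\end{proof}

\section{Extensions}
\label{sec:ext}

The proofs in Section~\ref{sec:upper} use few properties of the function $Q$. Our first extension is to power distances.

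\begin{theorem}\label{thm:power}
Let $w_1,\dots,w_n\ge0$. Theorems~\ref{thm:dim}, \ref{thm:size} and~\ref{thm:alg} hold, with $M=2+\e n$, for the sublevel sets of
\[
x\mapsto\min_i\sqrt{\|x-p_i\|^2+w_i}.
\]
In particular, they hold for the approximate $k$-distance of~\cite{BCOS}, for which $w_i=d^2_{P,k}(p_i)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Take $k=1$ in the definition of $\Lambda$, and add the nonnegative linear term $\sum_i\lambda_iw_i$ to both $V(\lambda)$ and $Q(x,\lambda)$. Then $Q$ is still linear in $\lambda$, the identity $Q(x,\lambda)=\|x-b(\lambda)\|^2+V(\lambda)$ still holds, and so does~\eqref{eq:mix}. The only other property used is $\mathbb E\|q-b(\lambda)\|^2\le V(\lambda)/s$ in Lemma~\ref{l:cand}, and this remains true.
\end{proof}

Next, let $\nu$ be a probability measure on $\R^D$ with finite second moment. Write $d_{\nu,m_0}$ for the distance to $\nu$ with mass parameter $m_0$, as defined in~\cite{CCM}. It equals $d_{P,k}$ when $\nu$ is uniform on $P$ and $m_0=k/n$. The next theorem bounds its topological complexity in terms of $m_0$ and $\e$ alone.

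\begin{theorem}\label{thm:measure}
Let $m_0\in(0,1)$ be rational, and suppose that $\nu$ has no atom of mass $m_0$ or more. Then the sublevel filtration of $d_{\nu,m_0}$ is $(1+\e)$-interleaved with a filtered CW complex with $(2/m_0)^{O(1/\e)}$ cells. It is also $(1+\e)$-interleaved with the filtration of a weighted point set in dimension $O(\e^{-1}\log(2/m_0))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
The function $d_{\nu,m_0}$ is continuous, tends to infinity at infinity, and vanishes only at atoms of mass at least $m_0$. So it has a positive minimum. By the stability theorem of~\cite{CCM},
\[
\|d_{\nu,m_0}-d_{\nu',m_0}\|_\infty\le m_0^{-1/2}\,\mathrm W_2(\nu,\nu'),
\]
where $\mathrm W_2$ is the Wasserstein distance. Uniform measures on $n$ points, with $k=m_0n$ an integer, approximate $\nu$ arbitrarily well in $\mathrm W_2$. Hence some $d_{P,k}$ with $n/k=1/m_0$ is everywhere within a factor $1+\e/3$ of $d_{\nu,m_0}$. Now apply Theorems~\ref{thm:dim} and~\ref{thm:size} with $\e/3$.
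\end{proof}

\section{Conclusion and Future Work}
\label{sec:concl}

\noindent{\bf Low Degrees.}
The bars in Theorem~\ref{thm:lower} lie in degree $\Theta(\e^{-1}\log M)$. For $k=1$, a fixed degree $q$ can be handled exactly with $O(n^{q+2})$ simplices. For large $k$, we do not know whether the exponent $1/\e$ is needed in a fixed degree, even in degree $0$.

\vspace{2mm}
\noindent{\bf Simplicial Models.}
The complex in Theorem~\ref{thm:size} is not simplicial. The standard triangulation of a $d$-cube has $d!$ simplices, which would spoil the bound. We do not know whether a simplicial filtration of size $M^{O(1/\e)}$ exists at the level of homotopy, as it does at the level of barcodes.

\vspace{2mm}
\noindent{\bf Multicovers.}
Our argument relies on the convexity of $Q$ in each variable, and has no evident analogue for the distance to the $k$th nearest neighbour. It would be interesting to find the optimal exponent for the multicover filtration.

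\section*{Appendix}

We prove Lemma~\ref{l:fw} by the method of Frank and Wolfe~\cite{FW}. A linear function is minimized over $\Lambda$ by choosing its $k$ smallest coefficients, which takes time $O(n)$.

\begin{proof}[Proof of Lemma~\ref{l:fw}]
Consider the linear maps
\[
\ell(\lambda)=Q(q,\lambda),\qquad\beta(\lambda)=\sum_i\lambda_i(p_i-q)=b(\lambda)-q.
\]
They satisfy $\ell=V+\|\beta\|^2$. Let $\lambda^\circ$ minimize $\ell$ over $\Lambda$, with value $\ell_0$. We always output $\lambda^\circ$.

Fix $\lambda^*\in\Lambda$ with $\|\beta(\lambda^*)\|^2\le\theta V^*$, where $V^*=V(\lambda^*)$. If $\ell_0\le\theta V^*$, then $V(\lambda^\circ)\le\theta V^*$ and $\|b(\lambda^\circ)-b(\lambda^*)\|\le2\sqrt{\theta V^*}$, so $\lambda^\circ$ has the required property.

Otherwise, $0<\ell_0\le\ell(\lambda^*)\le(1+\theta)V^*\le2\ell_0/\theta$. We try all the values $\tau=(1+\theta)^i\ell_0$ in the interval $[\ell_0,4\ell_0/\theta]$. One of them satisfies
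\[
\ell(\lambda^*)\le\tau\le(1+\theta)\ell(\lambda^*)\le(1+\theta)^2V^*.
\]
For this $\tau$, consider the convex differentiable function
\[
g=\theta\ell+\|\beta\|^2+\frac{(\ell-\tau)_+^2}{\theta\tau}.
\]
We have $g(\lambda^*)\le2\theta\tau$ and $g(\lambda^\circ)\le2\tau$.

It is enough to find $\lambda'\in\Lambda$ with $g(\lambda')\le4\theta\tau$. Indeed, this gives $\ell(\lambda')\le(1+2\theta)\tau$ and $\|\beta(\lambda')\|^2\le4\theta\tau$. Hence $V(\lambda')\le(1+5\theta)V^*$ and
\[
\|b(\lambda')-b(\lambda^*)\|\le(3+2\theta)\sqrt{\theta V^*}\le\sqrt{11\theta V^*}.
\]

Start from $\lambda^\circ$. Suppose that the current point $\lambda$ has $4\theta\tau<g(\lambda)\le2\tau$, and write $\ell,\beta$ for its values. The upper bound on $g(\lambda)$ implies $\ell\le2\tau$. The derivative of $g$ at $\lambda$ is the linear function
\[
a\,\ell(\cdot)+2\langle\beta,\beta(\cdot)\rangle,\qquad\text{where }a=\theta+\frac{2(\ell-\tau)_+}{\theta\tau}\ge\theta.
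\]
Let $\lambda^+$ minimize this function over $\Lambda$, with values $\ell^+,\beta^+$. This takes time $O(nD)$. By convexity,
\[
\langle\nabla g(\lambda),\lambda^+-\lambda\rangle\le g(\lambda^*)-g(\lambda)\le-2\theta\tau.
\]
Comparing the value of the derivative at $\lambda^+$ with its value at $\lambda$ gives
\[
a(\ell^+-\ell)\le2\|\beta\|^2-2\langle\beta,\beta^+\rangle\le2\sqrt\ell\,\big(\sqrt\ell+\sqrt{\ell^+}\big).
\]
So $\sqrt{\ell^+}\le(1+2/\theta)\sqrt\ell$, and therefore $\ell^+\le18\tau/\theta^2$. For $\gamma\in[0,1]$, it follows that
\begin{align*}
g\big(\lambda+\gamma(\lambda^+-\lambda)\big)
&\le g(\lambda)-2\gamma\theta\tau+\gamma^2\Big(\|\beta^+-\beta\|^2+\frac{(\ell^+-\ell)^2}{\theta\tau}\Big)\\
&\le g(\lambda)-2\gamma\theta\tau+\frac{400\gamma^2\tau}{\theta^5}.
\end{align*}
The step $\gamma=\theta^6/400$ lowers $g$ by at least $\theta^7\tau/400$. Thus we reach $g\le4\theta\tau$ within $800\,\theta^{-7}$ steps. For each value of $\tau$ we run at most this many steps, stop as soon as $g\le4\theta\tau$, and output the current point.
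\end{proof}

\end{document}
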